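\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zf}{\textsf{\textup{ZF}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\psp}{\textsf{\textup{PSP}}}
\newcommand{\bp}{\textsf{\textup{BP}}}
\newcommand{\UU}{\vec{\mathcal U}}
\newcommand{\WW}{\vec{\mathcal W}}
\newcommand{\UBP}{\UU\text{-}\bp}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
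\newcommand{\Pow}{\mathcal P}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ord}{Ord}

\title[Regularity properties at singular cardinals]{A short proof of the consistency of the Baire and perfect set properties at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimonte, Poveda and Thei used supercompact extender-based forcing to obtain a singular cardinal $\kappa$ at which the sets in $L(V_{\kappa+1})$ have the $\kappa$-Perfect Set Property and the $\UU$-Baire Property. We give a short, self-contained proof of their theorems from the L\'evy collapse and tree Prikry forcing. The proof needs only strong compactness in place of supercompactness.
\end{abstract}

\maketitle

\section{Introduction}

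The \emph{Perfect Set Property} ($\psp$) and the \emph{Baire Property} ($\bp$) are two classical tests of good behaviour for a set of reals. Analytic sets pass both tests, while the Axiom of Choice produces sets that fail them. Solovay \cite{Solovay} showed that after the L\'evy collapse of an inaccessible cardinal no such set belongs to $L(\mathbb R)$.

At a strong limit cardinal $\kappa$ of countable cofinality the role of $L(\mathbb R)$ passes to $L(V_{\kappa+1})$. By work of Woodin \cite{Woodin}, Shi \cite{Shi} and Cramer \cite{Cramer}, the axiom $I_0(\kappa)$ implies that all subsets of ${}^\omega\kappa$ in this model have the $\kappa$-$\psp$. Dimonte, Poveda and Thei \cite{DPT} obtained the same conclusion in a forcing extension, starting from a ${<}\lambda$-supercompact cardinal with $\lambda$ inaccessible. We give a new proof of their result, in a somewhat stronger form.

Call a regular uncountable $\kappa$ \emph{${<}\lambda$-strongly compact} if $\Pow_\kappa(\theta)$ carries a fine $\kappa$-complete ultrafilter for every $\theta\in[\kappa,\lambda)$. Every ${<}\lambda$-supercompact cardinal has this property.

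\begin{mainthm}\label{main1}
Let $\lambda$ be inaccessible and let $\kappa<\lambda$ be ${<}\lambda$-strongly compact. In some generic extension satisfying $\zfc$, $\kappa$ is a strong limit cardinal of cofinality $\omega$, $\kappa^+=\lambda$, and all subsets of ${}^\omega\kappa$ in $L(V_{\kappa+1})$ have the $\kappa$-$\psp$.
\end{mainthm}

The second theorem of \cite{DPT} adds the $\UBP$, an analogue of the Baire Property due to Dimonte, Motto Ros and Shi (see \S\ref{sec: gdst}). There it is proved from ${<}\lambda$-supercompact cardinals and for a particular $\UU$.

\begin{mainthm}\label{main2}
Let $\lambda$ be inaccessible and let $\langle\kappa_n\mid n<\omega\rangle$ be a strictly increasing sequence of ${<}\lambda$-strongly compact cardinals with supremum $\kappa<\lambda$. In some generic extension satisfying $\zfc$, $\kappa$ is a strong limit cardinal of cofinality $\omega$, $\kappa^+=\lambda$, each $\kappa_n$ is measurable, and:
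\begin{enumerate}
\item All subsets of ${}^\omega\kappa$ in $L(V_{\kappa+1})$ have the $\kappa$-$\psp$.
\item All subsets of $\prod_{n<\omega}\kappa_n$ in $L(V_{\kappa+1})$ have the $\UBP$, for every sequence $\UU$ of normal measures on the $\kappa_n$.
\end{enumerate}
\end{mainthm}

The proof in \cite{DPT} turns $\lambda$ into $\kappa^+$ by Merimovich's forcing \cite{Mer}, or by a new diagonal version of it, and must then make up for the absence of Solovay's factor lemma. This takes the $\Sigma$-Prikry axioms, directed systems of weak projections and their Boolean completions, and a capturing lemma for each forcing. Above all it takes the \emph{constellation lemma}, a back-and-forth construction of a second generic filter with the same power set of $\kappa$. The later treatments \cite{ST,PT} build on the same machinery.

None of this is needed here. We pass to the ordinary L\'evy collapse of $\lambda$ and force with the set of those small intermediate models that resemble a Prikry extension, ordered by reverse inclusion. Since the conditions are models, Solovay's factor lemma lets each condition compute what it forces. A few lines then show that a condition decides every statement about its own elements (Lemma~\ref{lem: locality}), which is all that Solovay's arguments require. The price is that choice has to be restored at the end. One construction gives both theorems. The model is not obtained from the forcings of \cite{DPT}, and we make no claim about those particular extensions.

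Several ingredients have earlier sources. The plan of going through a choiceless model generated by Prikry extensions goes back to Kafkoulis \cite{Kaf}. Lemma~\ref{lem: interpolation} is a simplified form of the interpolation lemma of \cite{DPT}. That lemma and Lemma~\ref{lem: absorption} are close to the results of Benhamou, Thei and Weltsch \cite{BTW}, who characterize the projections of strongly compact Prikry forcing. Forcing with models as conditions is in the spirit of Robinson's infinite forcing \cite{Rob}, which Venturi \cite{Ven} applied to the generic multiverse. The last steps, a tree of generic filters and a comeager set of generic sequences, follow \cite{Solovay} and \cite{DPT}. What is new, to our knowledge, is the use of the poset of models to replace both the extender-based forcings and the constellation lemma. We quote only textbook facts about forcing.

The paper is arranged as follows. \S\ref{sec: prelim} fixes notation and reviews the background. \S\ref{sec: tools} introduces the poset of models and proves its basic properties. In \S\ref{sec: applications} we restore choice and derive the two theorems.

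\section{Preliminaries and notations}\label{sec: prelim}

Our reference for forcing is \cite{Jech}, and $q\le p$ means that $q$ is stronger than $p$. The following assumptions are in force throughout.

\begin{setup}
$\Sigma=\langle\kappa_n\mid n<\omega\rangle$ is a non-decreasing sequence of ${<}\lambda$-strongly compact cardinals, and $\lambda$ is an inaccessible cardinal above $\kappa:=\sup(\Sigma)$. The filter $K\s\col(\omega,{<}\lambda)$ is generic over $V$.
\end{setup}

The sequence $\Sigma$ is constant for Main Theorem~\ref{main1} and strictly increasing for Main Theorem~\ref{main2}. Each $\kappa_n$ is measurable, so $|V_\kappa|=\kappa$.

\subsection{Review on small extensions}

A \emph{small extension} is a model $V[g]$, where $g\in V[K]$ is $V$-generic for a poset in $V_\lambda$.

\begin{conv}
Formulas may contain fixed parameters from $V$, which are not displayed. A small extension $M=V[g]$ is determined by $V_\lambda^M=\{\tau_g\mid\tau\in V_\lambda\}$. We identify the two when convenient, so that the small extensions form a set definable in $V[K]$ from parameters in $V$.
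\end{conv}

\begin{fact}[{\cite[Chapters 15, 16 and 26]{Jech}}]\label{fact: small}
Let $M$ be a small extension.
\begin{enumerate}
\item $\lambda$ is inaccessible in $M$, and every poset in $V_\lambda^M$ has $M$-generic filters in $V[K]$.
\item The small extensions containing $M$ are exactly the models $M[h]$, where $h\in V[K]$ is $M$-generic for a separative poset in $V_\lambda^M$.
\item \emph{(Solovay)} $V[K]$ is a $\col(\omega,{<}\lambda)$-generic extension of $M$. By homogeneity, for each formula $\varphi$ there is a formula $\varphi'$, independent of $M$, such that for all $a\in M$,
\[V[K]\models\varphi(a)\iff M\models\varphi'(a).\]
\end{enumerate}
\end{fact}

\subsection{A review of tree Prikry forcing}

The material in this subsection is standard (cf.\ \cite[\S1]{Gitik}), but the proofs are short and we include them.

Let $\WW=\langle\mathcal W_n\mid n<\omega\rangle$, where $\mathcal W_n$ is a non-principal $\kappa_n$-complete ultrafilter on a set $X_n$. A condition in $\TT(\WW)$ is a tree $T\s\bigcup_n\prod_{m<n}X_m$ with a \emph{stem}: a node $s$, comparable with all nodes, such that $\{x\mid t^\frown x\in T\}\in\mathcal W_{|t|}$ whenever $s\s t\in T$. The order is inclusion. We write $S\le^*T$ if $S\s T$ and the stems agree, and $T_t$ for the set of nodes of $T$ comparable with $t$.

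The intersection of fewer than $\kappa_{|s|}$ conditions with stem $s$ is a condition. The conditions having a given sequence $c$ as a branch form a filter, and $c$ is called \emph{generic} if this filter is generic. Every generic filter arises in this way, from the union of its stems.

\begin{lemma}[Prikry lemma]\label{lem: prikry}
Suppose that $D_0\cup D_1$ is dense below $T$. Then there are $S\le^*T$, $i<2$ and $n<\omega$ such that $S_t\in D_i$ for all $t\in S$ of length $n$.
\end{lemma}

\begin{proof}
Let $s$ be the stem of $T$ and let $s\s t\in T$. Call $t$ \emph{$(i,0)$-good} if it is the stem of a member of $D_i$ below $T$. Call it \emph{$(i,k+1)$-good} if $t^\frown x$ is $(i,k)$-good for $\mathcal W_{|t|}$-almost all $x$. Call it \emph{bad} if it is not $(i,k)$-good for any $i,k$.

By countable completeness, almost all immediate successors of a bad node are bad. If $s$ were bad, there would thus be $S\le^*T$ in which all nodes extending $s$ are bad, and no extension of $S$ would lie in $D_0\cup D_1$. So $s$ is $(i,k)$-good for some $i,k$. To form $S$, keep at level $|s|+j$ the $(i,k-j)$-good successors of the nodes kept so far, for $0<j\le k$. Then attach to each node kept at level $n:=|s|+k$ a member of $D_i$ witnessing that it is $(i,0)$-good.
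\end{proof}

\begin{lemma}[Projections]\label{lem: projection}
Suppose that $\pi_n$ maps $\mathcal W_n$ to a non-principal ultrafilter $\mathcal W'_n$ for each $n$. If $c$ is generic for $\TT(\WW)$, then $\pi(c):=\langle\pi_n(c_n)\mid n<\omega\rangle$ is generic for $\TT(\WW')$.
\end{lemma}

\begin{proof}
Let $T\in\TT(\WW)$ and let $D\s\TT(\WW')$ be dense. Thin out $T$ by keeping, above each retained node $t$, exactly one successor $t^\frown x$ for each value of $\pi_{|t|}(x)$. Then $\pi$ maps the thinned tree isomorphically onto a condition in $\TT(\WW')$. Extend this condition to $S\in D$. The stem of $S$ is $\pi(t)$ for some $t\in T$ extending the stem of $T$. Now $\{u\in T_t\mid\pi(u)\in S\}$ is a condition below $T$, and it forces $\pi(c)$ to be a branch of $S$.
\end{proof}

For each $\theta\in[\kappa,\lambda)$ choose fine $\kappa_n$-complete ultrafilters on the sets $\Pow_{\kappa_n}(\theta)$, and let $\PP_\theta$ be the resulting tree Prikry forcing. If $c$ is $\PP_\theta$-generic, then $\bigcup_nc_n=\theta$ by fineness. For $\alpha\in[\kappa,\theta]$ put
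\[c^\alpha:=\langle c_n\cap\alpha\mid n<\omega\rangle .\]
By Lemma~\ref{lem: projection}, $c^\alpha$ is generic for a tree Prikry forcing that belongs to $V_{\alpha+\omega}$ and depends only on $\alpha$ and $\theta$.

\subsection{Generalized Descriptive Set Theory}\label{sec: gdst}

We use the definitions of \cite[\S2.3]{DPT}. Suppose that $\cf(\kappa)=\omega$. The spaces ${}^\omega\kappa$ and ${}^\kappa2$ carry the topologies in which a basic open set prescribes a proper initial segment.

\begin{definition}
A set $A\s{}^\omega\kappa$ has the \emph{$\kappa$-$\psp$} if $|A|\le\kappa$, or if there is a topological embedding ${}^\kappa2\to{}^\omega\kappa$ whose range is closed and contained in $A$.
\end{definition}

Now let $\Sigma$ be strictly increasing, and let $\UU=\langle\mathcal U_n\mid n<\omega\rangle$ be a sequence of normal measures on the $\kappa_n$. The \emph{diagonal Prikry forcing} $\PP(\UU)$ consists of those trees $p\in\TT(\UU)$ whose stem $s$ is strictly increasing and whose set of branches has the form
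\[\textstyle N_p=\{s\}\times\prod_{n\ge|s|}A_n,\]
where $A_n\in\mathcal U_n$, and $\min A_n>\kappa_{n-1}$ if $n>0$. The $n$th level of a tree has fewer than $\kappa_n$ nodes. So we may intersect the successor sets on each level, and this gives:
\begin{equation}\label{eq: product}
\text{if $S\in\TT(\UU)$ lies below some $p\in\PP(\UU)$, then $q\le^*S$ for some $q\in\PP(\UU)$.}
\end{equation}

\begin{definition}
The \emph{Ellentuck--Prikry topology} on $\prod_n\kappa_n$ is generated by the sets $N_p$ for $p\in\PP(\UU)$. A set $A\s\prod_n\kappa_n$ has the \emph{$\UBP$} if, in this topology, there is an open set $O$ such that $A\mathbin\triangle O$ is a union of $\kappa$ nowhere dense sets.
\end{definition}

\section{The tool box}\label{sec: tools}

\subsection{The interpolation lemma}

We begin with the two features of Prikry extensions that the construction uses.

\begin{definition}
Let $M\s M'$ be small extensions.
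\begin{enumerate}
\item $M'$ is \emph{tame over $M$} if the two models have the same bounded subsets of $\kappa$, and for each $\mu<\kappa$ and each $f\colon\mu\to\ord$ in $M'$ there is $\langle B_k\mid k<\omega\rangle\in M$ such that $\bigcup_kB_k=\mu$ and $f\res B_k\in M$ for all $k$.
\item A separative poset in $M$ is \emph{tame in $M$} if it forces that the generic extension is tame over $M$.
\item $M$ \emph{covers} an ordinal $\theta$ if there is a sequence $\langle c_n\mid n<\omega\rangle\in M$ with union $\theta$ such that each $c_n$ belongs to $V$ and has size ${<}\kappa$ there.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem: tame}
If $M\s M'$ and $M'$ is tame over $V$, then clearly $M$ is tame over $V$ and $M'$ is tame over $M$. Suppose in addition that $a\in M$ and $M'\models\sigma(a)$. Then \emph{some poset in $V_\lambda^M$ is tame in $M$ and forces $\sigma(a)$}. To get it, write $M'=M[h]$ as in Fact~\ref{fact: small}(2) and restrict the poset to a suitable condition in $h$.
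\end{remark}

\begin{lemma}\label{lem: tame}
If $c\in V[K]$ is $\PP_\theta$-generic, then $V[c]$ is tame over $V$, and $V[c^\alpha]$ covers $\alpha$ for each $\alpha\in[\kappa,\theta]$.
\end{lemma}

\begin{proof}
The second assertion is witnessed by $c^\alpha$. For the first, let $\mu<\kappa$ and let $T$ force $\dot f\colon\mu\to\ord$. By extending its stem $s$ we may assume that $\kappa_{|s|}>\mu$. For each $\xi<\mu$, Lemma~\ref{lem: prikry} gives $S^\xi\le^*T$ and $n_\xi$ such that $S^\xi_t$ decides $\dot f(\xi)$ for all $t\in S^\xi$ of length $n_\xi$. Put $S:=\bigcap_{\xi<\mu}S^\xi$ and $B_k:=\{\xi\mid n_\xi=k\}$. Below $S$, the function $\dot f\res B_k$ is determined by the first $k$ terms of the generic sequence, so it is forced to lie in $V$.

If $\dot f$ takes its values in $\{0,1\}$, apply Lemma~\ref{lem: prikry} with $D_i$ the set of conditions forcing $\dot f(\xi)=i$. Then $S^\xi$ itself decides $\dot f(\xi)$, and so $S$ decides $\dot f$. Thus no bounded subset of $\kappa$ is added.
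\end{proof}

The next lemma takes the place of the Rasiowa--Sikorski lemma. In the \emph{game on $\QQ$}, players I and II alternately choose the terms of a decreasing $\omega$-sequence in $\QQ$, with I moving first.

\begin{lemma}[Interpolation]\label{lem: interpolation}
Let $M\s M'$ be small extensions and let $\QQ$ be tame in $M$. Suppose that $M'$ covers $(2^{|\QQ|})^M$. Then $M'$ contains a strategy for \textup{II} in the game on $\QQ$ such that every play following it, whether in $M'$ or not, generates an $M$-generic filter. In particular, each $q\in\QQ$ belongs to an $M$-generic filter in $M'$.
\end{lemma}

\begin{proof}
In $M$, list the dense open subsets of $\QQ$ as $\langle D_\xi\mid\xi<\theta\rangle$, where $\theta=2^{|\QQ|}$. Let $\langle c_n\mid n<\omega\rangle$ witness that $M'$ covers $\theta$.

\begin{claim}
For all $n<\omega$ and $p\in\QQ$ there are $p'\le p$ and $\langle B_{n,k}\mid k<\omega\rangle\in M$ with union $c_n$ such that each set $\bigcap_{\xi\in B_{n,k}}D_\xi$ is dense below $p'$.
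\end{claim}

\begin{proof}[Proof of claim]
Work in $M$. Let $\dot f$ name a function that assigns to each $\xi\in c_n$ a member of $D_\xi$ in the generic filter. Since $|c_n|<\kappa$, tameness gives $p'\le p$ and sets $B_{n,k}$ with union $c_n$ such that $p'$ forces $\dot f\res B_{n,k}\in M$ for all $k$. The conditions deciding $\dot f\res B_{n,k}$ are dense below $p'$. By separativity, such a condition lies below each of the decided values, so it belongs to $D_\xi$ for all $\xi\in B_{n,k}$.
\end{proof}

In round $n$, player II applies the claim to $n$ and the last move of I, using a choice function in $M'$. She then extends the resulting condition finitely many times, so as to enter $\bigcap_{\xi\in B_{m,k}}D_\xi$ for all $m,k\le n$. Each $\xi<\theta$ lies in some $B_{m,k}$, so the play meets every $D_\xi$.
\end{proof}

\subsection{The absorption lemma}

We can now define the main forcing.

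\begin{definition}
In $V[K]$, let $\DD$ be the set of small extensions that are tame over $V$, ordered by reverse inclusion.
\end{definition}

By Remark~\ref{rem: tame}, the conditions are the extensions of $V$ by tame posets in $V_\lambda$. So $\DD$ is definable in $V[K]$ from parameters in $V$. Any small extension contained in a condition is again a condition.

\begin{lemma}[Absorption]\label{lem: absorption}
Let $M\in\DD$. For all sufficiently large $\alpha<\lambda$ and all $\theta\in[\alpha,\lambda)$ there is a $\PP_\theta$-generic $c\in V[K]$ with $M\s V[c^\alpha]$. In particular, for each $\theta<\lambda$ the conditions that cover $\theta$ are dense in $\DD$.
\end{lemma}

\begin{proof}
Write $M=V[g]$, where $g$ is generic for a tame $\QQ\in V_\lambda$, and let $\alpha\ge\max(\kappa,2^{|\QQ|})$. Let $\varphi(g)$ say that there is no $\PP_\theta$-generic $c$ with $g\in V[c^\alpha]$. Suppose that $\varphi(g)$ holds in $V[K]$. By Fact~\ref{fact: small}(3), some $q\in g$ forces $\varphi'$ to hold of the generic filter. Hence $V[K]\models\varphi(h)$ for every $V$-generic $h\in V[K]$ with $q\in h$.

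Now take any $\PP_\theta$-generic $c\in V[K]$. The model $V[c^\alpha]$ covers $\alpha$, so it contains such an $h$ by Lemma~\ref{lem: interpolation}. This contradicts $\varphi(h)$. The last assertion follows from Lemma~\ref{lem: tame}.
\end{proof}

\subsection{The locality lemma}

Fix a filter $G\s\DD$ generic over $V[K]$. Thus $G$ is a family of models, directed under inclusion, and every small extension contained in a member of $G$ belongs to $G$. By Lemma~\ref{lem: absorption}, for each $M\in G$ and $\theta<\lambda$ some $M'\in G$ contains $M$ and covers $\theta$. Put
\[R:=\bigcup_{M\in G}\Pow(\kappa)^M,\]
and let $\dot R$ be the canonical $\DD$-name for $R$. The following lemma is the heart of the proof.

\begin{lemma}[Locality]\label{lem: locality}
For each formula $\varphi$ there is a formula $\varphi^*$ such that, for all $M\in G$ and $a\in M$,
\[V[K][G]\models\varphi(a,R)\iff M\models\varphi^*(a).\]
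\end{lemma}

\begin{proof}
For $M\in\DD$ and $a\in M$, the assertion ``$M\Vdash_\DD\varphi(\check a,\dot R)$'' is a statement in $V[K]$ about $a$, $V_\lambda^M$ and parameters from $V$. By Fact~\ref{fact: small}(3) it is equivalent to $M\models\varphi^*(a)$, for a formula $\varphi^*$ independent of $M$. This gives the implication from right to left.

Conversely, suppose that $M\in G$ does not force $\varphi(\check a,\dot R)$. Then some condition containing $M$ forces $\neg\varphi(\check a,\dot R)$, that is, it satisfies $(\neg\varphi)^*(a)$. By Remark~\ref{rem: tame}, some $\QQ\in V_\lambda^M$ is tame in $M$ and forces $(\neg\varphi)^*(a)$. Take $M'\in G$ that contains $M$ and covers $(2^{|\QQ|})^M$. By Lemma~\ref{lem: interpolation} there is an $M$-generic $h\s\QQ$ in $M'$. Then $M[h]$ belongs to $G$ and satisfies $(\neg\varphi)^*(a)$. So it forces $\neg\varphi(\check a,\dot R)$, and $\varphi(a,R)$ fails in $V[K][G]$.
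\end{proof}

Let
\[N:=V(R)=\bigcup_{\alpha\ge\kappa}L(V_\alpha\cup R\cup\{R\})\]
be the least transitive model of $\zf$ that contains $V$ and has $R$ as an element. Note that $R$ is closed under the coding of pairs. So, as usual, each set in $N$ is definable in $V[K][G]$ from $R$, a member of $R$ and a member of $V$. Also, each non-empty set in $N$ is the image of $Y\times R$ under a map in $N$, for some $Y\in V$.

\begin{cor}\label{cor: N}\hfill
\begin{enumerate}
\item For each $X\in N$ there are $a\in R$ and a formula $\psi$ such that, whenever $a\in M\in G$,
\[X\cap M=\{x\in M\mid M\models\psi(x,a)\}\in M.\]
\item If $M\in G$, then each member of $V_\lambda^M$ belongs to $N$ and has size at most $\kappa$ there.
\item $\Pow(\kappa)^N=R$, and in $N$ the cardinal $\lambda$ is regular and equal to $\kappa^+$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma~\ref{lem: locality} to the definition of $X$. For (2), the transitive closure of a member of $V_\lambda^M$ has size at most $\kappa$ in some larger model in $G$, so it is coded by a member of $R$. By (1), every set of ordinals in $N$ lies in some $M\in G$. Hence $\Pow(\kappa)^N=R$ and $\lambda$ is regular in $N$. Together with (2) this gives (3).
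\end{proof}

\section{Applications}\label{sec: applications}

\subsection{The model}

We shall well-order $R$ without adding subsets of $\kappa$. This requires the following form of dependent choice.

\begin{lemma}\label{lem: dc}
The following holds in $N$. Suppose that $E\s{}^{<\kappa}R\times R$ and that for every $s\in{}^{<\kappa}R$ there is $y$ with $E(s,y)$. Then there is $f\colon\kappa\to R$ such that $E(f\res i,f(i))$ for all $i<\kappa$.
\end{lemma}

\begin{proof}
Let $\psi(s,y,a)$ describe $E$ as in Corollary~\ref{cor: N}(1). We first bound the size of the posets needed to add witnesses. For a small extension $M$, let $b(M)$ be the least $\beta$ such that the following holds in $M$ for all $s,a'\in V_{\kappa+\omega}^M$:
\begin{quote}
if some tame poset in $V_\lambda^M$ forces $\exists y\,\psi(s,y,a')$, then there is such a poset $\QQ$ with $2^{|\QQ|}\le\beta$.
\end{quote}
Since $\lambda$ is inaccessible in $M$, we have $b(M)<\lambda$. The ordinal $b(M)$ is defined in $M$ by a fixed formula, so the value of $b(V[g])$ is decided by a condition in $g$. As $|V_{\alpha+\omega}|<\lambda$ for $\alpha<\lambda$, there is $F\colon\lambda\to\lambda$ in $V$ such that $b(V[g])\le F(\alpha)$ whenever $g$ is generic for a poset in $V_{\alpha+\omega}$.

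By Lemma~\ref{lem: absorption} and the genericity of $G$, there are an increasing sequence $\langle\alpha_i\mid i\le\kappa\rangle\in V$ of ordinals in $[\kappa,\lambda)$ and a $\PP_{\alpha_\kappa}$-generic $c$ such that
\[V[c]\in G,\qquad a\in V[c^{\alpha_0}],\qquad \alpha_{i+1}\ge F(\alpha_i)\ \text{ for all }i<\kappa.\]
The models $M_i:=V[c^{\alpha_i}]$ form an increasing chain in $G$. Fix a well-ordering of $V_\lambda$ in $V$. By comparing least names it induces a well-ordering $<_i$ of $\Pow(\kappa)^{M_i}$, and $\langle{<_j}\mid j\le i\rangle$ can be computed in $M_i$ from $c^{\alpha_i}$. Define recursively
\[f(i):=\text{the $<_{i+1}$-least $y\in\Pow(\kappa)^{M_{i+1}}$ such that $E(f\res i,y)$}.\]

Suppose that $i\le\kappa$ and that $s:=f\res i$ is defined. The recursion below $i$ uses only $E\cap M_i$ and $\langle{<_j}\mid j\le i\rangle$, both of which belong to $M_i$. Hence $s\in M_i$, and so $s\in N$. For $i=\kappa$ this is what we want.

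It remains to see that $f(i)$ exists when $i<\kappa$. Some $y$ with $E(s,y)$ lies in a member of $G$ containing $M_i$. By Remark~\ref{rem: tame}, some tame poset in $V_\lambda^{M_i}$ forces $\exists y\,\psi(s,y,a)$ over $M_i$. We may choose this poset $\QQ$ so that
\[(2^{|\QQ|})^{M_i}\le b(M_i)\le F(\alpha_i)\le\alpha_{i+1}.\]
Since $M_{i+1}$ covers $\alpha_{i+1}$, Lemma~\ref{lem: interpolation} gives an $M_i$-generic $h\s\QQ$ in $M_{i+1}$. Then $M_i[h]$ belongs to $G$ and satisfies $\psi(s,y,a)$ for some $y$. This $y$ lies in $M_{i+1}$, and $E(s,y)$ holds.
\end{proof}

Let $\mathbb A:=({}^{<\lambda}R)^N$, ordered by end-extension, and let $H\s\mathbb A$ be generic over $V[K][G]$.

\begin{theorem}\label{thm: model}
$N[H]$ is a generic extension of $V$ satisfying $\zfc$. It has the same $V_\kappa$ as $V$, and $\Pow(\kappa)^{N[H]}=R$. In $N[H]$, $\kappa$ is a strong limit cardinal of cofinality $\omega$, $\kappa^+=\lambda$, and $L(V_{\kappa+1})\s N$.
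\end{theorem}

\begin{proof}
The function $\bigcup H$ enumerates $R$. Each non-empty set in $N$ is an image of some $Y\times R$ with $Y\in V$, and each set in $N[H]$ is an image of a set of names in $N$. So $N[H]\models\zfc$. Since it lies between $V$ and a generic extension of $V$, it is itself a generic extension of $V$ \cite[Lemma 15.43]{Jech}.

Work in $N$. As $\lambda=\kappa^+$, every condition in $\mathbb A$ is coded by a subset of $\kappa$, so there is a surjection $e\colon R\to\mathbb A$. Let $p\in\mathbb A$ and let $\dot x$ name a subset of $\kappa$. For $s\in{}^{<\kappa}R$ and $y\in R$, let $E(s,y)$ say: if $p$ and the conditions $e(s(j))$ form a chain, then $e(y)$ extends all of them and decides ``$\dom(s)\in\dot x$''. Since $\lambda$ is regular, the union of a chain of at most $\kappa$ conditions is a condition. So Lemma~\ref{lem: dc} applies to $E$ and yields a function $f$. The condition $\bigcup_{i<\kappa}e(f(i))$ extends $p$ and decides $\dot x$. Thus $\Pow(\kappa)^{N[H]}=R$, and therefore $\kappa^+=\lambda$ in $N[H]$.

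The members of $G$ add no bounded subsets of $\kappa$, so neither does $N[H]$. Since $|V_\alpha|<\kappa$ for $\alpha<\kappa$, it follows by induction that $V_\kappa$ is unchanged. So $\kappa$ remains a strong limit cardinal, and it has cofinality $\omega$ because some member of $G$ covers $\kappa$. Finally, $|V_\kappa|=\kappa$ in $V$, so $N$ and $N[H]$ have the same $V_{\kappa+1}$. Hence they have the same $L(V_{\kappa+1})$.
\end{proof}

In particular, every subset of $V_\kappa$ in $N[H]$ belongs to some member of $G$. This applies to the points of ${}^\omega\kappa$ and of ${}^\kappa2$.

\subsection{The consistency of the $\kappa$-$\psp$}

\begin{theorem}\label{thm: psp}
In $N[H]$, every $A\s{}^\omega\kappa$ that belongs to $N$ has the $\kappa$-$\psp$.
\end{theorem}

\begin{proof}
Let $\psi(x,a)$ describe $A$ as in Corollary~\ref{cor: N}(1), and take $M\in G$ with $a\in M$. If $A\s M$, then $|A|\le\kappa$ by Corollary~\ref{cor: N}(2).

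Otherwise some member of $G$ containing $M$ has an element of $A\setminus M$. By Remark~\ref{rem: tame} there are a poset $\QQ\in V_\lambda^M$, tame in $M$, and a $\QQ$-name $\tau\in M$ such that
\[\Vdash_\QQ\ \tau\in{}^\omega\kappa\setminus M\ \wedge\ \psi(\tau,a).\]

\begin{claim}
For each $p\in\QQ$ and each cardinal $\nu<\kappa$ there is $k<\omega$ such that $\tau\res k$ has at least $\nu$ possible values below $p$.
\end{claim}

\begin{proof}[Proof of claim]
If not, the set of all possible values of the $\tau\res k$ below $p$ has size ${<}\kappa$ in $M$. Since $\QQ$ adds no bounded subsets of $\kappa$, it adds no subsets to this set. So $p$ forces that $\{\tau\res k\mid k<\omega\}\in M$, and hence that $\tau\in M$.
\end{proof}

Take $M'\in G$ that contains $M$ and covers both $\kappa$ and $(2^{|\QQ|})^M$. Work in $M'$. Fix a strategy for II as in Lemma~\ref{lem: interpolation} and a sequence $0=\gamma_0<\gamma_1<\cdots$ cofinal in $\kappa$. To each $s\in{}^{\gamma_n}2$ we assign $n$ rounds of a play following the strategy, with last move $p_s$, and a sequence $t_s\in{}^{<\omega}\kappa$ such that $p_s\Vdash t_s\s\tau$.

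Let $p_\emptyset$ be the weakest condition and let $t_\emptyset:=\emptyset$. Given $s\in{}^{\gamma_n}2$, use the claim to find $k_s>|t_s|$ such that $\tau\res k_s$ has at least $2^{|\gamma_{n+1}|}$ possible values below $p_s$. Assign distinct such values $t_u$ to the extensions $u\in{}^{\gamma_{n+1}}2$ of $s$. For each $u$, let I continue the play with a condition below $p_s$ that forces $t_u\s\tau$, and let $p_u$ be the reply of II.

The system of the $t_s$ belongs to $N$. In $N[H]$, define $\iota\colon{}^\kappa2\to{}^\omega\kappa$ by
\[\iota(z):=\bigcup_{n<\omega}t_{z\res\gamma_n}.\]
For each $n$, the sequences $t_s$ with $s\in{}^{\gamma_n}2$ are pairwise incomparable and have length at least $n$. So $\iota$ is an embedding. If $x$ is not in its range, there is a longest $s$ with $t_s\s x$, and then no point of the range extends $x\res k_s$. So the range is closed.

Finally, let $z\in{}^\kappa2$. The conditions $p_{z\res\gamma_n}$ generate an $M$-generic filter $h$, and $\tau_h=\iota(z)$. Some member of $G$ contains both $M'$ and $z$, and hence contains $h$. Thus $M[h]\in G$. Since $M[h]\models\psi(\iota(z),a)$, we conclude that $\iota(z)\in A$.
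\end{proof}

Main Theorem~\ref{main1} follows from Theorems~\ref{thm: model} and~\ref{thm: psp}, applied to the constant sequence $\Sigma=\langle\kappa\mid n<\omega\rangle$.

\subsection{The consistency of the $\kappa$-$\psp$ and the $\UBP$}

Assume now that $\Sigma$ is strictly increasing. Since $V_\kappa$ is unchanged, each $\kappa_n$ carries the same normal measures in $V$, in the members of $G$ and in $N[H]$.

\begin{theorem}\label{thm: bp}
In $N[H]$, let $\UU$ be a sequence of normal measures on the $\kappa_n$. Then every $A\s\prod_n\kappa_n$ that belongs to $N$ has the $\UBP$.
\end{theorem}

\begin{proof}
Let $\psi(x,a)$ describe $A$ as in Corollary~\ref{cor: N}(1). Take $M\in G$ with $a,\UU\in M$ and put $\QQ:=\PP(\UU)^M$. The sets $N_p$ are computed in $N[H]$. For $D\s\QQ$ in $M$, let $O_D$ be the open set $\bigcup_{p\in D}N_p$.

\begin{claim}
If $D$ is dense in $\QQ$, then $O_D$ is dense.
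\end{claim}

\begin{proof}[Proof of claim]
Let $p\in\PP(\UU)^{N[H]}$, and take $T\in\QQ$ with the same stem. We argue in $M$. By \eqref{eq: product}, the trees contained in a member of $D$ are dense below $T$ in $\TT(\UU)$. Lemma~\ref{lem: prikry} gives $S\le^*T$ and $n$ such that $S_t$ is contained in a member of $D$ for every $t\in S$ of length $n$. By \eqref{eq: product} again there is $q\in\QQ$ with $q\le^*S$.

Back in $N[H]$, we have $N_q\s O_D$. The sets $N_q$ and $N_p$ meet, because $p$ and $q$ have the same stem.
\end{proof}

Let $C$ be the intersection of the sets $O_D$, for $D\in M$ dense in $\QQ$. By Corollary~\ref{cor: N}(2) there are at most $\kappa$ such $D$. So the complement of $C$ is a union of $\kappa$ nowhere dense sets. Let $\dot x$ name the generic sequence of $\QQ$, and put
\[O:=\bigcup\{N_p\mid p\in\QQ\text{ and $p$ forces $\psi(\dot x,a)$ over $M$}\}.\]
If $x\in C$, then the filter $\{p\in\QQ\mid x\in N_p\}$ is $M$-generic and its generic sequence is $x$. Some member of $G$ contains both $M$ and $x$, so $M[x]\in G$. Therefore
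\[x\in A\iff M[x]\models\psi(x,a)\iff x\in O.\]
Thus $A\mathbin\triangle O$ is disjoint from $C$, and $A$ has the $\UBP$.
\end{proof}

Main Theorem~\ref{main2} follows from Theorems~\ref{thm: model}, \ref{thm: psp} and~\ref{thm: bp}.

\end{document}
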